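\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Linearized Monge--Amp\`ere equations with $VMO$ density]{The Linearized Monge--Amp\`ere Equation\\ with $VMO$ Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J96, 35J70, 35B65, 42B35}
\keywords{Linearized Monge--Amp\`ere Equation, Calder\'on--Zygmund Estimates, Vanishing Mean Oscillation}

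\begin{abstract}
Let $\phi$ be a convex function on a domain in $\R^n$ whose Monge--Amp\`ere density lies between two positive constants and has small mean oscillation over Euclidean balls. Solutions of the linearized Monge--Amp\`ere equation are shown to obey interior $W^{2,p}$ estimates for every finite $p$ when $n=2$, and for every $p<2$ when $n\ge3$. When $n\ge 3$ the estimate is false for each $p>2$, however small the oscillation. Thus the theorem of Guti\'errez--Nguyen for continuous densities extends to $VMO$ densities for all exponents in the plane, and in no other dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Chiarenza--Frasca--Longo \cite{CFL} used the commutator theorem of Coifman--Rochberg--Weiss \cite{CRW} to show that the $W^{2,p}$ theory of uniformly elliptic equations does not require continuous coefficients. Vanishing mean oscillation is enough. This principle has since been carried over to equations in divergence form \cite{CP}, to coefficients that are merely measurable in one variable \cite{KK}, and to Bellman equations \cite{Kr}.

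In 1997, Caffarelli and Guti\'errez \cite{CG} began the regularity theory of an equation that is \emph{not} uniformly elliptic, and that is basic in affine geometry, in toric K\"ahler geometry and in the semigeostrophic model. Let $B_1\subset\Omega\subset B_n$ be a convex domain in $\R^n$, $n\geq2$, and let $\phi\in C(\overline\Omega)\cap C^\infty(\Omega)$ be a convex function with
\begin{equation}\label{e:MA}
\det D^2\phi=f,\qquad 0<\lambda\le f\le\Lambda\quad\text{in }\Omega,\qquad \phi=0\quad\text{on }\partial\Omega .
\end{equation}
The linearized Monge--Amp\`ere operator is
\[
L_\phi v:=\tr(\Phi D^2v),\qquad \Phi:=\cof D^2\phi=f\,(D^2\phi)^{-1}.
\]
Its Calder\'on--Zygmund estimate is the inequality
\begin{equation}\label{e:CZ}
\|D^2v\|_{L^p(\Omega')}\le C\bigl(\|v\|_{L^\infty(\Omega)}+\|L_\phi v\|_{L^q(\Omega)}\bigr),\qquad v\in C^\infty(\Omega),\quad \Omega'\Subset\Omega .
\end{equation}
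Guti\'errez and Nguyen \cite{GN2} proved \eqref{e:CZ} for $p>1$ and $q>\max\{p,n\}$, with a constant that depends on the modulus of continuity of $f$.

In this paper we determine what becomes of their theorem when continuity is relaxed to $VMO$. Set
\[
[f]_R:=\sup\Bigl\{\fint_B|f-f_B|\,dx\;:\;B\subset\Omega\text{ a Euclidean ball of radius at most }R\Bigr\},
\]
where $f_B$ is the average of $f$ on $B$. The first result is an upper bound. It is an a priori estimate: smoothness is assumed, but does not enter the constants.

\begin{thm}\label{T:upper}
Let $2\le q<\infty$ if $n=2$, let $q=2$ if $n\ge3$, and let $1\le p<q$. There is a $\delta=\delta(n,\lambda,\Lambda,p,q)>0$ such that \eqref{e:CZ} holds whenever $\phi$ satisfies \eqref{e:MA} and $[f]_R\le\delta$ for some $R>0$. The constant $C$ depends only on $n,\lambda,\Lambda,p,q,R$ and $\dist(\Omega',\partial\Omega)$.
\end{thm}

The second result shows that the exponent $2$ cannot be raised when $n\geq3$, even for the homogeneous equation.

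\begin{thm}\label{T:lower}
Let $n\ge3$, $2<p<\infty$ and $0<\alpha<1$. There are constants $0<\lambda<\Lambda$, solutions $\phi_j$ of \eqref{e:MA} on domains $\Omega^j$ with densities $f_j\in C^\infty(\R^n)$, and smooth functions $v_j$, such that
\[
\|f_j\|_{BMO(\R^n)}\to0,\qquad L_{\phi_j}v_j=0\quad\text{and}\quad|v_j|\le1\quad\text{in }\Omega^j,
\]
while $\|D^2v_j\|_{L^p(B_{1/2})}\to\infty$ and $[\nabla v_j]_{C^\alpha(B_{1/2})}\to\infty$.
\end{thm}

With no assumption on $f$ beyond \eqref{e:MA}, Guti\'errez and Tournier \cite{GT} proved \eqref{e:CZ} for a small $p>0$. Since $L_\phi\phi=nf$, the examples of Wang \cite{W} rule out any $p>1$ that is independent of $\Lambda/\lambda$; see \cite{DFS,LYYZ} for the integrability of $D^2\phi$ in that generality. Gradient estimates were obtained in \cite{GN1} for continuous densities, and recently by Wang and Zhou \cite{WZ} for bounded densities in the plane. Global $W^{2,p}$ estimates are in \cite{LN}.

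The closest earlier work is that of Tang and Zhang \cite{TZ1,TZ2}. They proved $W^{2,p}$ and $C^{1,\alpha}$ estimates for $L_\phi$ under the condition that Huang \cite{H} used to extend Caffarelli's theorem \cite{C}. In that condition the mean oscillation of $f$ is taken over the \emph{sections of $\phi$}. Sections can be arbitrarily eccentric, so the condition involves the solution of \eqref{e:MA}, and it does not follow from $f\in VMO$. To our knowledge, the case of ordinary $VMO$ had remained open. Together, the two theorems give the following answer.

\begin{cor}\label{C:VMO}
Let $1\le p<\infty$, and call a family of solutions of \eqref{e:MA}, with fixed $\lambda,\Lambda$, \emph{uniformly $VMO$} if $[f]_R\to0$ as $R\to0$, uniformly over the family. If $n=2$ or $p<2$, then \eqref{e:CZ} holds with $q=\infty$ and a uniform constant on every such family. If $n\ge3$ and $p>2$, there is such a family on which it fails.
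\end{cor}

We do not settle the endpoint $p=2$, $n\ge3$. Note also that $\Lambda/\lambda$ in Theorem \ref{T:lower} depends on $p$ and $\alpha$.

All the proofs rest on one observation. On an eccentric section, a $VMO$ function is almost invariant in the direction of the shortest axis, and is unrestricted in the others. So a $VMO$ density in $n$ variables behaves like a measurable density in $n-1$ variables. A density that depends on one variable is harmless, as in \cite{KK}, but one that depends on two is not. For the upper bound we follow the approximation method of Caffarelli--Peral \cite{CP}, and we compare two linearized equations as in \cite{GN1,GN2}, but with a comparison density that is not constant. The exponent $2$ comes from an identity of Miranda--Talenti type \cite{Ta}.

The paper is arranged as follows. Section \ref{s:background} recalls the geometry of sections and proves a real-variable lemma. Section \ref{s:potential} constructs the comparison functions and obtains the $L^P$ bounds on $D^2\phi$ that we need. Section \ref{s:relative} measures $D^2v$ against $D^2\phi$ and proves Theorem \ref{T:upper}. Section \ref{s:example}, which can be read independently, contains the proofs of Theorem \ref{T:lower} and Corollary \ref{C:VMO}.

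\section{Notation and Background}\label{s:background}

In Sections \ref{s:background}--\ref{s:relative}, a constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$, and $A\lesssim B$ means $A\le CB$ with $C$ universal. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

\subsection{Sections}
The section with center $x$ and height $h$ is
\[
S(x,h):=\{x'\in\Omega:\phi(x')<\phi(x)+\nabla\phi(x)\cdot(x'-x)+h\}.
\]
For $0<t<1$ put $\Omega_t:=\{\phi<(1-t)\min\phi\}$. We use the following standard facts; see \cite[Chapters 3 and 5]{G}, \cite[Section 2]{DFS} and \cite[Section 2]{GN2}.

\begin{enumerate}
\item[(S1)] There is a universal $\sigma\le1/n$ such that each $S=S(x,h)\Subset\Omega$ admits a matrix $A$ with $\det A=1$ and $B_\sigma\subset h^{-1/2}A(S-x)\subset B_{1/\sigma}$. In particular, $|S|$ is comparable to $h^{n/2}$.
\end{enumerate}
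A \emph{potential} is a solution of \eqref{e:MA} on a convex domain with $B_\sigma\subset\Omega\subset B_{1/\sigma}$. For every potential $|\min\phi|$ is comparable to $1$, and the following hold.
\begin{enumerate}
\item[(S2)] There is a universal $\theta>1$ with this property. If to each point $x$ of a compact set $D$ we assign a height $h_x$ with $S(x,\theta h_x)\Subset\Omega$, then there are finitely many points $x_i\in D$ such that the $S(x_i,h_{x_i})$ are disjoint and the $S(x_i,\theta h_{x_i})$ cover $D$.
\item[(S3)] There are universal $c,\beta>0$ such that $S(x,c(t-s)^\beta)\Subset\Omega_t$ for $0<s<t<1$ and $x\in\overline{\Omega_s}$. Also $\dist(\Omega_t,\partial\Omega)\gtrsim(1-t)^n$, and a set at distance $d$ from $\partial\Omega$ lies in $\Omega_t$ for some $t=t(d)<1$.
\item[(S4)] There is a universal $b>0$ such that $\|\phi\|_{C^{1,b}(\Omega_t)}\le C_t$, and $S(x,h)\subset B(x,C_th^b)$ for $x\in\Omega_t$.
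\end{enumerate}
If $g$ is smooth and $\lambda\le g\le\Lambda$, there is a unique potential $w$ on $\Omega$ with density $g$. It is the Aleksandrov solution, which is strictly convex and hence smooth in $\Omega$; see \cite{F}.

\subsection{Rescaling}
Given $S=S(x,h)\Subset\Omega$ and $A$ as in (S1), let $y=h^{-1/2}A(x'-x)$ and
\[
\tilde\phi(y):=h^{-1}\bigl(\phi(x')-\phi(x)-\nabla\phi(x)\cdot(x'-x)\bigr)-1,\qquad \tilde v(y):=h^{-1}v(x').
\]
Then $\tilde\phi$ is a potential on the image $\tilde\Omega$ of $S$. We call it the \emph{rescaling of $S$}. Its minimum is $\tilde\phi(0)=-1$, and $\tilde\Omega_t$ is the image of $S(x,th)$. At corresponding points,
\begin{equation}\label{e:scale}
D^2\phi=A^TD^2\tilde\phi\,A,\qquad \tilde f=f,\qquad L_{\tilde\phi}\tilde v=L_\phi v .
\end{equation}
By convexity $B_{\sigma/2}\subset\tilde\Omega_{1/2}$. By (S4) we may fix a universal $\tau\ge2$ for which $\tilde\Omega_{1/\tau}\subset B_{\sigma/8}$.

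\subsection{A Real-Variable Lemma}
This is a form of the lemma of \cite{CP}, adapted to sections. The stopping time argument follows \cite{AM,DFS}.

\begin{lm}\label{L:real}
Given $1<P<\infty$ and $N\ge1$, there is an $\ep=\ep(n,\lambda,\Lambda,P,N)>0$ for which the following holds. Let $\phi$ be a potential, $0<s<t<1$, $h_0>0$, and let $G,K\ge0$ be continuous on $\Omega$. Suppose that every section $S=S(x,h)\Subset\Omega_t$ with $h\le h_0$ satisfies
\begin{equation}\label{e:hyp}
\fint_{S(x,h/\tau)}(G-Nm)_+\le\ep m,\qquad\text{where } m:=\fint_S(G+K).
\end{equation}
Then $\|G\|_{L^P(\Omega_s)}\le C(\|G\|_{L^1(\Omega_t)}+\|K\|_{L^P(\Omega_t)})$, with $C=C(n,\lambda,\Lambda,P,N,s,t,h_0)$.
\end{lm}

\begin{proof}
Put $V=G+K$. Fix $s\le s'<t'\le t$, and let $h_1=\min\{h_0,c(t'-s')^\beta\}$, with $c,\beta$ from (S3). Let $\mu_0=Ch_1^{-n/2}\int_{\Omega_t}V$. If the universal constant $C$ is large, then $\fint_{S(x,h)}V\le\mu_0$ whenever $x\in\overline{\Omega_{s'}}$ and $h_1/(\theta\tau)\le h\le h_1$.

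Take $\mu>\mu_0$ and $D=\overline{\Omega_{s'}}\cap\{G\ge2N\mu\}$. For $x\in D$, continuity gives a largest $h_x<h_1/(\theta\tau)$ with $\fint_{S(x,h_x)}V=\mu$. The average of $V$ on $S(x,\theta\tau h_x)$ is then at most $\mu$. Choose disjoint sections $S_i=S(x_i,h_{x_i})$ by (S2), and apply \eqref{e:hyp} to $S(x_i,\theta\tau h_{x_i})$. Since $G\le2(G-N\mu)$ on $D$, and $\mu|S_i|\le2\int_{S_i\cap\{V>\mu/2\}}V$, we get
\[
\int_DG\lesssim\ep\sum_i\mu|S_i|\lesssim\ep\int_{\Omega_{t'}\cap\{V>\mu/2\}}V .
\]
Multiply by $\mu^{P-2}$ and integrate over $\mu>\mu_0$. The result is
\[
\int_{\Omega_{s'}}G^P\le(2N\mu_0)^{P-1}\int_{\Omega_t}G+C(4N)^{P-1}\ep\int_{\Omega_{t'}}V^P,
\]
with $C$ universal. For small $\ep$ the last term is at most $\frac12\int_{\Omega_{t'}}G^P+\int_{\Omega_t}K^P$. All these integrals are finite, and $\mu_0$ grows like a power of $(t'-s')^{-1}$. The usual iteration in $s',t'$ \cite[Lemma 6.1]{Gi} finishes the proof.
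\end{proof}

\section{Hessian Estimates for the Potential}\label{s:potential}

In the next three lemmas, $\phi$ and $w$ are potentials on the same domain $\Omega$, with densities $f$ and $g$, and $W:=\cof D^2w$. The set $\Omega'$ lies at distance at least $d$ from $\partial\Omega$, and constants may depend on $d$.

\subsection{Comparison of Two Potentials}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $(D^2w)^{-1}D^2\phi$, and put $E:=\max_i|\mu_i-1|$, so that
\begin{equation}\label{e:E}
(1-E)D^2w\le D^2\phi\le(1+E)D^2w .
\end{equation}
The first lemma is a quantitative relative of the stability theorem of \cite{DF}.

\begin{lm}\label{L:stab}
If $\|f-g\|_{L^1(\Omega)}\le\delta\le1$, then $\|E\|_{L^1(\Omega')}\le C\delta^{1/(2n)}$.
\end{lm}

\begin{proof}
Where $D^2\phi\ge D^2w$ we have $\det(D^2\phi-D^2w)\le f-g$. The Aleksandrov maximum principle, applied to $\phi-w$ and then to $w-\phi$, gives $\|\phi-w\|_\infty\lesssim\delta^{1/n}$.

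Take a cutoff $\eta\ge0$ that equals $1$ on $\Omega'$ and is supported at distance $d/2$ from $\partial\Omega$. We have $\tr W\le\det(I+D^2w)$, and $x+\nabla w$ is injective and bounded on the support of $\eta$. Hence the integral of $|W|$ over that support is at most $C$. The rows of $W$ are divergence free, so
\[
\int\eta\,g\sum_i(\mu_i-1)=\int\eta\tr\bigl(WD^2(\phi-w)\bigr)=\int(\phi-w)\tr(WD^2\eta)\le C\delta^{1/n}.
\]
Put $\Psi(\mu)=\mu-1-\log\mu\ge0$. Since $\sum_i\log\mu_i=\log(f/g)$, it follows that $\int_{\Omega'}\sum_i\Psi(\mu_i)\le C\delta^{1/n}$. Now use $|\mu-1|\lesssim\Psi(\mu)+\Psi(\mu)^{1/2}$.
\end{proof}

\subsection{Regularity in One Direction}
Pogorelov's estimate for $w_{ee}$ uses only the regularity of $g$ in the direction $e$. This is known, see for instance \cite{S}. We include the computation in the form that we need.

\begin{lm}\label{L:pog}
If $|e|\le1$ and $|g_e|+|g_{ee}|\le M$ in $\Omega$, then $w_{ee}\le C(M)$ in $\Omega'$.
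\end{lm}

\begin{proof}
Assume $e\neq0$. By (S3) and (S4), there is a constant $c>0$ such that $u=w+c$ satisfies $u\le-c$ on $\Omega'$ and $|\nabla u|\le C$ on $\{u<0\}$. Consider a maximum point of
\[
\log u_{ee}+\log|u|+\tfrac12u_e^2\qquad\text{in }\{u<0\}.
\]
After a linear change of variables, $e=e_1$ and $D^2u$ is diagonal at this point. With $\psi=\log g$, differentiation of the equation gives
\[
\sum_i\frac{u_{1ii}}{u_{ii}}=\psi_1,\qquad
\sum_i\frac{u_{11ii}}{u_{ii}}=\psi_{11}+\sum_{i,k}\frac{u_{1ik}^2}{u_{ii}u_{kk}}
\ge\psi_{11}+\frac{u_{111}^2}{u_{11}^2}+2\sum_{i>1}\frac{u_{11i}^2}{u_{11}u_{ii}} .
\]
At the maximum, $u_i/u=-u_{11i}/u_{11}$ for $i>1$. Therefore
\begin{align*}
0&\ge\sum_i\frac1{u_{ii}}\Bigl(\frac{u_{11ii}}{u_{11}}-\frac{u_{11i}^2}{u_{11}^2}+\frac{u_{ii}}u-\frac{u_i^2}{u^2}+u_{1i}^2+u_1u_{1ii}\Bigr)\\
&\ge\frac{\psi_{11}}{u_{11}}+\frac nu-\frac{u_1^2}{u^2u_{11}}+u_{11}+u_1\psi_1 .
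\end{align*}
Multiplying by $u^2u_{11}$, we see that $X=|u|u_{11}$ satisfies $X^2\le C(M)(X+1)$. This bounds the maximum.
\end{proof}

\subsection{Planar Densities of One Variable}
Here we use the partial Legendre transform, which is also the main tool of \cite{WZ}.

\begin{lm}\label{L:lam}
Let $n=2$ and $g=g(x_2)$. Then $C^{-1}I\le D^2w\le CI$ in $\Omega'$. If $L_wv=0$ in a disc $B_\varrho\subset\Omega'$, then $\|D^2v\|_{L^\infty(B_{\varrho/2})}\le C(\varrho)\|v\|_{L^\infty(B_\varrho)}$.
\end{lm}

\begin{proof}
First consider a smooth solution of
\begin{equation}\label{e:lam}
g(\eta)U_{\xi\xi}+U_{\eta\eta}=0
\end{equation}
in a disc. The equation is in divergence form, and every $\partial_\xi^kU$ solves it. Iterating Caccioppoli's inequality, and using the equation for the second $\eta$-derivative, we bound each $\partial_\xi^kU$ in $W^{2,2}_{loc}$, and so in $L^\infty_{loc}$. The equation then bounds $\partial_\eta^2\partial_\xi^kU$ in $L^\infty_{loc}$, and interpolation in $\eta$ bounds $\partial_\eta\partial_\xi^kU$. Thus, on the concentric disc of half the radius,
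\begin{equation}\label{e:lamest}
|\nabla U|+|D^2U|+|D^2U_\xi|\le C\sup|U|,
\end{equation}
where $C$ depends only on $\lambda,\Lambda$ and the radius.

Let $(\xi,\eta)=\Pi(x):=(w_1(x),x_2)$. This map is a diffeomorphism onto its image. For $x^0\in\Omega'$, the strict convexity in (S4) shows that $w_1$ changes by at least $c$ between $x^0$ and $x^0\pm\frac d4e_1$. As $w_1$ is H\"older continuous, $\Pi(B(x^0,d/2))$ contains a disc about $\Pi(x^0)$ of radius $c'(d)>0$. The bounded function $w^\star(\xi,\eta)=\xi x_1-w(x)$ satisfies
\[
w^\star_\xi=x_1,\qquad w^\star_{\xi\xi}=\frac1{w_{11}},\qquad w^\star_{\xi\eta}=-\frac{w_{12}}{w_{11}},\qquad w^\star_{\eta\eta}=-\frac g{w_{11}} .
\]
So it solves \eqref{e:lam}. By \eqref{e:lamest}, $1/w_{11}$ and $w_{12}/w_{11}$ are bounded, and by Lemma \ref{L:pog} so is $w_{11}$. Since $w_{22}=(g+w_{12}^2)/w_{11}$, the first assertion follows. Moreover $\Pi^{-1}=(w^\star_\xi,\eta)$ has bounded first and second derivatives, and its Jacobian is bounded below. Hence $\Pi$ has bounded first and second derivatives on $\Omega'$.

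If $v=U\circ\Pi$ and $\zeta=Z\circ\Pi$, the chain rule gives
\[
\int W\nabla v\cdot\nabla\zeta\,dx=\int(gU_\xi Z_\xi+U_\eta Z_\eta)\,d\xi\,d\eta .
\]
So $L_wv=0$ means that $U$ solves \eqref{e:lam}, and the second assertion follows from \eqref{e:lamest}.
\end{proof}

\subsection{Integrability of the Hessian}
Call a planar potential \emph{$\delta$-laminar} if, for $S=\Omega$ and for every section $S\Subset\Omega$, there is a smooth function $g$ of one linear variable with $\lambda\le g\le\Lambda$ and $\fint_S|f-g|\le\delta$. The variable may depend on $S$. This property passes to rescalings.

\begin{lm}\label{L:laminar}
Let $n=2$, $[f]_R\le\delta$ and $0<t<1$. There is an $h_0>0$, depending only on $\lambda,\Lambda,R,t$, such that the rescaling of every $S(x,h)\Subset\Omega_t$ with $h\le h_0$ is $C\delta$-laminar, with $C$ absolute.
\end{lm}

\begin{proof}
By (S4), the section and all of its subsections have small diameter. Any one of them, say $S$, lies in a rectangle that is a single row of equal squares, and whose area and diameter are comparable to those of $S$. If $h_0$ is small, the disc circumscribed about each square lies in $\Omega$ and has radius at most $R$. Replace $f$ on each square by its average. This gives a function $g$ of the long variable alone, with $\fint_S|f-g|\le C\delta$. Finally, mollify $g$ slightly.
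\end{proof}

We need the following bounds on the coefficients of $L_\phi$. They are not covered by \cite{C,H}, so we give a proof.

\begin{prop}\label{P:phi}
For $1<P<\infty$ there is a $\delta=\delta(n,\lambda,\Lambda,P)>0$ such that, for every potential and every $0<s<1$:
\begin{enumerate}
\item[(a)] if $[f]_R\le\delta$, then $\|D^2\phi\|_{L^P(\Omega_s)}\le C(n,\lambda,\Lambda,P,s,R)$;
\item[(b)] if $n=2$ and $\phi$ is $\delta$-laminar, then $\|D^2\phi\|_{L^P(\Omega_s)}\le C(\lambda,\Lambda,P,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{L:real} with $G=\Delta\phi$, $K=0$ and $t=(1+s)/2$. By (S4) and the divergence theorem, $\int_{\Omega_t}G\le C_t$. Fix a section $S=S(x,h)\Subset\Omega_t$ and its matrix $A$. Put $a=\|A\|^2\ge1$, and for a unit vector $\xi$ put $e(\xi)=a^{-1/2}A\xi$. Then $|e(\xi)|\le1$, and by \eqref{e:scale}
\[
\phi_{\xi\xi}=a\,\tilde\phi_{e(\xi)e(\xi)} .
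\]
Choose $\xi$ with $|e(\xi)|=1$. We have $\tilde\phi\le-\frac12$ on $B_{\sigma/2}$ and $\tilde\phi=0$ on $\partial\tilde\Omega$. So the integral of $\tilde\phi_{e(\xi)e(\xi)}$ along any chord of $\tilde\Omega$ in the direction $e(\xi)$ that meets $B_{\sigma/2}$ is bounded below. Thus $a\lesssim m:=\fint_SG$.

We claim that there is a potential $w$ on $\tilde\Omega$, with density $g$, such that
\begin{equation}\label{e:claim}
\|\tilde f-g\|_{L^1(\tilde\Omega)}\lesssim\delta,\qquad w_{e(\xi)e(\xi)}\lesssim1\quad\text{on }\tilde\Omega_{1/2},\text{ for all unit }\xi .
\end{equation}
Granting this, \eqref{e:E} gives $G\le Nm(1+E)$ on $S(x,h/2)$, with $N$ universal. Lemma \ref{L:stab} then gives \eqref{e:hyp} with $\ep\lesssim\delta^{1/(2n)}$, and the proposition follows.

In case (b), the claim follows from Lemma \ref{L:lam} after a rotation. In case (a), let $r=(h/a)^{1/2}\le h^{1/2}$, so that $B(x,\sigma r)\subset S$. Choose $h_0$ so small that $h\le h_0$ implies $2r\le R$ and $S+B_{2r}\subset\Omega$. Let $f_r$ be a standard mollification of $f$ at scale $r$. Cover $S$ by balls of radius $r$, centered in $S$ and with bounded overlap. On each such ball the average of $|f-f_r|$ is $\lesssim\delta$, and by convexity $|S+B_r|\lesssim|S|$. Hence $\fint_S|f-f_r|\lesssim\delta$.

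Let $g$ be $f_r$, written in the variable $y$. The derivative along $e(\xi)$ in $y$ is $r\partial_\xi$ in the original variable. Therefore $|g_{e(\xi)}|+|g_{e(\xi)e(\xi)}|\lesssim1$, and Lemma \ref{L:pog} gives \eqref{e:claim}.
\end{proof}

\section{Estimates for the Relative Hessian}\label{s:relative}

For a smooth function $v$, define
\[
\HH(v):=\bigl|(D^2\phi)^{-1/2}\,D^2v\,(D^2\phi)^{-1/2}\bigr| .
\]
This quantity is subadditive in $v$ and is unchanged by rescaling. It satisfies
\begin{equation}\label{e:HD}
|D^2v|\le|D^2\phi|\,\HH(v),\qquad\HH(v)\le|(D^2\phi)^{-1}|\,|D^2v| .
\end{equation}

\subsection{The $L^2$ Estimate}

\begin{lm}\label{L:MT}
For $u\in C_c^\infty(\Omega)$, there holds $\int f\,\HH(u)^2=\int f^{-1}(L_\phi u)^2$.
\end{lm}

\begin{proof}
Let $H=(D^2\phi)^{-1/2}D^2u\,(D^2\phi)^{-1/2}$. The determinant is a null Lagrangian, so for all real $t$,
\[
0=\int\bigl(\det D^2(\phi+tu)-\det D^2\phi\bigr)=\int f\bigl(\det(I+tH)-1\bigr).
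\]
The coefficient of $t^2$ is $\frac12\int f((\tr H)^2-|H|^2)$, and $\tr H=f^{-1}L_\phi u$.
\end{proof}

\begin{lm}\label{L:cacc}
Let $U'\Subset U\subset\Omega$ be open, and suppose that $\|D^2\phi\|_{L^{6(n-1)}(U)}\le M$. Then, for $v\in C^\infty(U)$,
\[
\|\HH(v)\|_{L^2(U')}\le C\bigl(\|v\|_{L^\infty(U)}+\|L_\phi v\|_{L^2(U)}\bigr),
\]
where $C$ depends only on $n,\lambda,\Lambda,M$ and $\dist(U',\partial U)$.
\end{lm}

\begin{proof}
Assume that the sum in parentheses is $1$. Take $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $U'$. Put $u=\eta^2v$ and $X=\|\eta\nabla v\|_3$. The matrices $D^2\phi$ and $\Phi$ are bounded in $L^6(U)$, and
\[
L_\phi u=\eta^2L_\phi v+4\eta\,\Phi\nabla\eta\cdot\nabla v+vL_\phi(\eta^2).
\]
So Lemma \ref{L:MT} gives $\|\HH(u)\|_2\le C(1+X)$. By \eqref{e:HD}, $\|D^2u\|_{3/2}\le C(1+X)$, and hence $\|\eta^2D^2v\|_{3/2}\le C(1+X)$. An integration by parts now yields
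\[
X^3=-\int v\operatorname{div}(\eta^3|\nabla v|\nabla v)\le C\bigl(X\|\eta^2D^2v\|_{3/2}+X^2\bigr)\le C(X+X^2).
\]
Thus $X\le C$, and so $\|\HH(u)\|_2\le C$.
\end{proof}

\subsection{The Improvement in the Plane}

\begin{lm}\label{L:step}
Let $n=2$. There is a universal $N\ge1$ such that, for every $\ep>0$, there are $\delta,N_1>0$, depending only on $\ep,\lambda,\Lambda$, with the following property. If the rescaling of $S=S(x,h)\Subset\Omega$ is $\delta$-laminar and $v\in C^\infty(\Omega)$, then \eqref{e:hyp} holds for $G=\HH(v)^2$ and $K=N_1(L_\phi v)^2$.
\end{lm}

\begin{proof}
Rescale, drop the tildes, and normalize $v$ so that $m=1$. With $F=L_\phi v$, we then have
\[
\|\HH(v)\|_{L^2(\Omega)}\lesssim1,\qquad\|F\|_{L^2(\Omega)}\lesssim N_1^{-1/2}.
\]
Let $B=B_{\sigma/2}\subset\Omega_{1/2}$. If $\delta$ is small, Proposition \ref{P:phi}(b) gives $\|D^2\phi\|_{L^{24}(B)}\lesssim1$.

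Let $w$ be the potential on $\Omega$ whose density is the function $g$ of one variable from the definition of $\delta$-laminar. By Lemma \ref{L:lam}, $D^2w$ is comparable to $I$ on $B$. By \eqref{e:E} and Lemma \ref{L:stab}, $\|D^2\phi-D^2w\|_{L^1(B)}\lesssim\delta^{1/4}$. Interpolating, we find an absolute constant $c>0$ with
\[
\|\Phi-W\|_{L^{12}(B)}=\|D^2\phi-D^2w\|_{L^{12}(B)}\lesssim\delta^c .
\]
Write $\omega=\delta^c+N_1^{-1/2}$.

By \eqref{e:HD}, $\|D^2v\|_{L^{3/2}(B)}\lesssim1$. After subtracting an affine function from $v$, the Sobolev embedding gives $\|v\|_{L^\infty(B)}\lesssim1$. Solve $L_wv_0=0$ in $B$ with $v_0=v$ on $\partial B$, and put $v_1=v-v_0$. By the maximum principle and Lemma \ref{L:lam}, $|D^2v_0|\lesssim1$ on $\frac12B$.

The function $v_1$ vanishes on $\partial B$, and
\[
L_wv_1=F+\tr\bigl((W-\Phi)D^2v\bigr)
\]
has norm $\lesssim\omega$ in $L^{4/3}(B)$. The operator $L_w$ is uniformly elliptic and in divergence form, and $4/3>n/2$. So $\|v_1\|_{L^\infty(B)}\lesssim\omega$ by \cite[Theorem 8.16]{GiT}. Also
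\[
L_\phi v_1=F+\tr\bigl((W-\Phi)D^2v_0\bigr)
\]
has norm $\lesssim\omega$ in $L^2(\frac12B)$. Lemma \ref{L:cacc} therefore gives $\|\HH(v_1)\|_{L^2(\frac14B)}\lesssim\omega$.

In the plane $|(D^2\phi)^{-1}|=f^{-1}|D^2\phi|$. Hence $\HH(v_0)\lesssim1+|D^2\phi-D^2w|$ on $\frac12B$. Altogether,
\[
\HH(v)\le N_0+\mathcal E\quad\text{on }\tfrac14B,\qquad\|\mathcal E\|_{L^2(\frac14B)}\lesssim\omega,
\]
with $N_0\geq1$ universal. Since $\Omega_{1/\tau}\subset\frac14B$, we obtain \eqref{e:hyp} with $N=2N_0^2$, provided that $\omega$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T:upper}}
Choose $s<t<1$ with $\Omega'\subset\Omega_s$, and put $F=L_\phi v$. Let $P=\max\{6(n-1),pq/(q-p)\}$, and take $\delta$ small enough for Proposition \ref{P:phi}(a). Then $D^2\phi$ is bounded in $L^P_{loc}(\Omega)$, and Lemma \ref{L:cacc} gives
\[
\|\HH(v)\|_{L^2(\Omega_t)}\le C\bigl(\|v\|_{L^\infty(\Omega)}+\|F\|_{L^2(\Omega)}\bigr).
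\]
Suppose that $n=2$ and $q>2$. Take $N$ from Lemma \ref{L:step}, and then $\ep$ from Lemma \ref{L:real} with the exponent $q/2$. After decreasing $\delta$, Lemmas \ref{L:laminar} and \ref{L:step} verify the hypothesis of Lemma \ref{L:real} for $G=\HH(v)^2$ and $K=N_1F^2$. So in all cases
\[
\|\HH(v)\|_{L^q(\Omega_s)}\le C\bigl(\|v\|_{L^\infty(\Omega)}+\|F\|_{L^q(\Omega)}\bigr).
\]
The estimate \eqref{e:CZ} now follows from \eqref{e:HD} and H\"older's inequality. \qed

\section{Counterexamples in Dimension Three and Higher}\label{s:example}

We first build a radial planar potential for which the linearized equation has solutions of order barely more than one at the origin. We then place copies of it along a Cantor set on a line in $\R^3$. Finally we compress that line, which makes the density small in $BMO$.

In this section, $c$, $C$ and $O(\cdot)$ depend only on $p$ and $\alpha$, unless we say otherwise. Fix $1<\gamma_0<1+\alpha$ with $p(2-\gamma_0)>2$. Points of $\R^3$ are written $x=(s,z)\in\R\times\R^2$. The polar coordinates of $z$ are $(r,\vartheta)$, and $\ell=\log r$.

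\subsection{A Radial Potential}

\begin{lm}\label{L:ode}
There are smooth functions $y>1$ and $k>0$ on $\R$, with a common period, such that the mean $\gamma$ of $y$ is at most $\gamma_0$, the mean of $k$ is $1$, and
\[
\mathcal R:=y'+y^2-y-k(4-y)>0 .
\]
\end{lm}

\begin{proof}
Put $\ep=(\gamma_0-1)/2$. For a large $T_0$, choose a smooth $T_0$-periodic $y$ with
\[
1+\ep\le y\le4-1/T_0,\qquad|y'|\le\ep/2,\qquad y=4-1/T_0\ \text{ on }[0,1],
\]
and with $y=1+\ep$ except on one interval of length $20/\ep$ in each period. Then $\gamma\le\gamma_0$ if $T_0$ is large, and $y'+y^2-y>0$. Define
\[
k=c_*\,\frac{y'+y^2-y}{4-y},
\]
with $c_*$ chosen so that $k$ has mean $1$. The function $y'/(4-y)$ has mean zero. The positive function $(y^2-y)/(4-y)$ is at least $6T_0$ on $[0,1]$, so its mean is at least $6$. Hence $c_*\le1/6$, and $\mathcal R=(1-c_*)(y'+y^2-y)>0$.
\end{proof}

Define
\[
m(\ell):=\exp\int_0^\ell(k-1),\qquad\psi(r):=\int_0^r\bigl(m(\log r')-1\bigr)r'\,dr',\qquad\rho_0(r):=\exp\int_0^{\log r}y .
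\]
Then $m$ is periodic, $|\psi|+r|\psi'|\le Cr^2$, and $\rho_0$ is comparable to $r^\gamma$. The Hessian of $\frac12|x|^2+\psi(r)$ has eigenvalues $1$, $mk$ and $m$ in the axial, radial and angular directions. For this function, $v=\rho(s,r)\cos2\vartheta$ solves the linearized equation exactly when
\begin{equation}\label{e:M}
\mathcal M\rho:=r^2mk\,\rho_{ss}+\rho_{\ell\ell}-\rho_\ell+k(\rho_\ell-4\rho)=0 .
\end{equation}
Note that $\mathcal M\rho_0=\mathcal R\rho_0>0$. The next lemma localizes this subsolution to a cone.

\begin{lm}\label{L:barrier}
There is an $M\ge1$, depending only on $p,\alpha$, with the following property. Let $s_0\in\R$ and $0<r_1<1/8$. Suppose that $\rho\ge0$ solves \eqref{e:M} on $\{|s-s_0|\le Mr,\ r_1\le r\le1\}$, and that $\rho\ge c_1$ on the part of this set where $r=1$. Then $\rho\ge c\,c_1r^\gamma$ for $|s-s_0|\le r$ and $4r_1\le r\le1$.
\end{lm}

\begin{proof}
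Let $0<\ep\le1/8$ and $M\ge8$, and put
\[
u=\frac{s-s_0}{Mr},\qquad g(u)=\sqrt{\ep^2+u^2},\qquad\zeta=1-\frac{r_1}r-g(u).
\]
Then $\zeta_\ell=r_1/r+ug'$ and $\zeta_{\ell\ell}=-\zeta_\ell-u^2g''$. Therefore
\[
\rho_0^{-1}\mathcal M(\rho_0\zeta)=\mathcal R\zeta+(2y-2+k)\Bigl(\frac{r_1}r+ug'\Bigr)-u^2g''-\frac{mk}{M^2}g'' .
\]
We have $ug'\ge g-\ep\ge0$, $u^2g''\le\ep$ and $g''\le1/\ep$. Let $c_0>0$ be the smaller of $\min\mathcal R$ and $\min k$. Where $\zeta>0$, the right side is at least
\[
c_0(1-\ep)-\ep-\frac C{\ep M^2},
\]
which is positive if $\ep$ is small and then $M$ is large.

The region $\{\zeta>0,\ r<1\}$ lies in the set on which $\rho$ solves \eqref{e:M}, and $\rho\ge c_1\rho_0\zeta$ on its boundary. The zeroth order coefficient of $\mathcal M$ is negative, so the same inequality holds inside. Finally, $\zeta\ge1/2$ when $|s-s_0|\le r$ and $r\ge4r_1$.
\end{proof}

\subsection{Localization Along a Cantor Set}
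Choose $0<\nu<1$ with
\begin{equation}\label{e:nu}
p(2-\gamma)>2+\nu .
\end{equation}
Let $\mathcal C\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $1-\nu$, and let $d(s)=\dist(s,\mathcal C)$. Counting the intervals of each generation shows that, for every interval $I$ and all $0<\ep,r\le1$,
\begin{equation}\label{e:cantor}
|\{s\in I:d(s)<\ep|I|\}|\le C\ep^\nu|I|,\qquad|\{s:d(s)\le r\}|\ge cr^\nu .
\end{equation}
The first inequality gives $\fint_I\log_+(|I|/d)\le C$. It follows that $\log d\in BMO(\R)$: either $d\le2|I|$ on $I$, or $d$ varies on $I$ by a factor of at most $2$.

Let $j$ be a large integer and $0<r_1<1/8$. With $\chi(u)=\min\{1,(2-u)_+\}$, define
\[
T(s,r):=\chi\Bigl(\frac1j\log\Bigl(1+\frac{d(s)}r\Bigr)\Bigr)\,\chi\Bigl(\frac1j\log_+r\Bigr)\,\chi\Bigl(\frac1j\log_+\frac{r_1}r\Bigr).
\]
This function has compact support in $\{r>0\}$, and $|\nabla T|\le C/(jr)$. We smooth it by setting
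\[
t(s,r):=\iint T(s+ra,r+rb)\,\varphi(a,b)\,da\,db,
\]
where $\varphi\ge0$ is smooth, has integral $1$, and is supported in the disc of radius $1/2$. Regarded as a function on $\R^3$, $t$ is smooth, $0\le t\le1$, and
\[
|t-T|+r|\nabla t|+r^2|D^2t|\le C/j .
\]
Its support lies in a ball that does not depend on $r_1$, and its values for $r\ge1/2$ do not depend on $r_1$. If $e^j\ge2M+2$, then
\begin{equation}\label{e:core}
t=1\quad\text{when }d(s)\le Mr\text{ and }r_1\le r\le1 .
\end{equation}
We have $D^2(\frac12|x|^2+t\psi)=I+TD^2\psi+O(1/j)$. So, for large $j$, the function $\frac12|x|^2+t\psi$ is uniformly convex, and
\begin{equation}\label{e:det}
\det D^2\bigl(\tfrac12|x|^2+t\psi\bigr)=J+O(1/j),\qquad J:=\bigl(1+T(m-1)\bigr)\bigl(1+T(mk-1)\bigr).
\end{equation}
The function $J$ lies between two positive constants that depend only on $p$ and $\alpha$.

\begin{lm}\label{L:bmo}
Let $\mathcal A=\diag(e^{2j},e^{-j},e^{-j})$. Then $\|J\circ\mathcal A\|_{BMO(\R^3)}\le C/j$, uniformly in $r_1$.
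\end{lm}

\begin{proof}
It is enough to bound the mean oscillation of $J$ on a cylinder $I\times D$, where $D$ is a disc of radius $\varrho$ and $|I|=2e^{3j}\varrho$. Let $r_c$ be the value of $r$ at the center of $D$.

Suppose first that $r_c\le2j\varrho$. Then $e^{2j}r\le3je^{2j}\varrho\le|I|$ on $D$. Hence
\[
|J-1|\le CT\le\frac Cj\log_+\frac{e^{2j}r}{d(s)}\le\frac Cj\log_+\frac{|I|}{d(s)},
\]
and the average of the right side is $O(1/j)$.

Suppose next that $r_c>2j\varrho$. Then $|\log r-\log r_c|\le1/j$ on $D$. Since $J$ is Lipschitz in $\log r$, we get $J(s,r)=J(s,r_c)+O(1/j)$. Now $J(s,r_c)$ is a Lipschitz function of $\log d(s)$, with constant $C/j$, and $\log d\in BMO(\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}
We first pass from the standard quadratic to a compressed one. For $X\in\R^3$ let
\[
\phi_0(X):=\tfrac12\bigl|\mathcal A^{\omega(X)}X\bigr|^2 .
\]
Here $\omega$ is smooth and radial, $0\le\omega\le1$, $\omega=1$ near the origin, $\omega=0$ for $|X|\ge1/4$, and $|X||\nabla\omega|+|X|^2|D^2\omega|\le\ep$. A slowly varying function of $\log|X|$ has these properties, for any $\ep>0$. We have $|D^2\phi_0-\mathcal A^{2\omega}|\le C(j)\ep$ and $\det\mathcal A=1$. Choose $\ep$ so small that $D^2\phi_0>0$ and $|\det D^2\phi_0-1|\le1/j$.

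Put $x=\mathcal AX/\mu$. Take $\mu>0$, independent of $r_1$, so small that the support of $t$ corresponds to a subset of the interior of $\{\omega=1\}$. Define
\[
\phi(X):=\phi_0(X)+\mu^2(t\psi)(x).
\]
This function is smooth, uniformly convex and invariant under rotations and reflections in $z$. It equals $\frac12|X|^2$ for $|X|\ge1/4$, and it equals $\mu^2(\frac12|x|^2+t\psi)$ near the support of $t$. By \eqref{e:det}, its density is $f(X)=J(x)+O(1/j)$ everywhere. So $\lambda\le f\le\Lambda$, with $\lambda,\Lambda$ depending only on $p$ and $\alpha$. By Lemma \ref{L:bmo}, $\|f\|_{BMO}\le C/j$.

Let $v$ solve $L_\phi v=0$ in $B_2\subset\R^3$, with boundary values $\frac14(X_2^2-X_3^2)$. Then $v$ is smooth and $|v|\le1$. By symmetry and uniqueness, $v=\rho(s,r)\cos2\vartheta$ in the coordinates $x$. The maximum principle in the sector $|\vartheta|<\pi/4$ shows that $\rho\ge0$.

Let $U$ be the part of $B_2$ where $r>1/2$ and $|\vartheta|<\pi/4$. The operator $L_\phi$ on $U$ does not depend on $r_1$. Fix continuous nonnegative data on $\partial U$ that are not identically zero, are supported on $\partial B_2$, and do not exceed the boundary values of $v$. The corresponding solution in $U$ is positive, independent of $r_1$, and at most $v$. Hence $\rho\ge c_j$ when $r=1$ and $d(s)\le M$. Here and below, $c_j>0$ may depend on $j$, but not on $r_1$.

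By \eqref{e:core} and affine invariance, Lemma \ref{L:barrier} applies at every $s_0\in\mathcal C$. It gives
\begin{equation}\label{e:growth}
\rho(s,r)\ge c_jr^\gamma\qquad\text{when }d(s)\le r\text{ and }4r_1\le r\le1 .
\end{equation}
In the polar frame, two of the entries of $D_z^2v$ are
\[
\Bigl(\frac{\rho_r}r-\frac{4\rho}{r^2}\Bigr)\cos2\vartheta\qquad\text{and}\qquad-2\Bigl(\frac{\rho_r}r-\frac\rho{r^2}\Bigr)\sin2\vartheta .
\]
The two expressions in parentheses differ by $3\rho/r^2$. So $\int_0^{2\pi}|D_z^2v|^p\,d\vartheta\ge c(\rho/r^2)^p$. Combining this with \eqref{e:growth} and \eqref{e:cantor}, and returning to the variable $X$, we get
\[
\int_{B_{1/4}}|D^2v|^p\,dX\ge c_j\int_{4r_1}^{8r_1}r^{(\gamma-2)p}\,r^\nu\,r\,dr\ge c_j\,r_1^{\,2+\nu-p(2-\gamma)} .
\]
By \eqref{e:nu}, this tends to infinity as $r_1\to0$. Also, $v$ and $\nabla v$ vanish on the axis $r=0$. So \eqref{e:growth} at $r=4r_1$ gives $[\nabla v]_{C^\alpha(B_{1/4})}\ge c_jr_1^{\gamma-1-\alpha}$, which tends to infinity as well. Fix $r_1$ so that both quantities exceed $j$.

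Finally, write points of $\R^n$ as $(X,X')\in\R^3\times\R^{n-3}$, and set
\[
\phi_j(X,X'):=\phi(X)+\tfrac12|X'|^2-1,\qquad\Omega^j:=\{\phi_j<0\},\qquad v_j(X,X'):=v(X).
\]
By convexity $|\phi|\le1/32$ for $|X|\le1/4$, so $B_1\subset\Omega^j\subset B_2$. The density of $\phi_j$ is $f_j(X,X')=f(X)$, and $L_{\phi_j}v_j=0$. These functions have all of the required properties. \qed

\subsection{Proof of Corollary \ref{C:VMO}}
The positive statement is Theorem \ref{T:upper}: take any admissible $q>p$, and then $R$ so small that $[f]_R\le\delta$ throughout the family.

For the negative statement, use the sequence of Theorem \ref{T:lower}. Given $\delta>0$, all but finitely many of the $f_j$ have $BMO$ norm at most $\delta$. The remaining ones are uniformly continuous. Hence $\sup_j[f_j]_R\le\delta$ for small $R$, and the sequence is uniformly $VMO$. \qed

\end{document}
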